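\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
{\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}}
\newtheorem*{thmbp}{Theorem BP}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\K{{\mathbb K}}
\def\phi{\varphi}
\def\leq{\leqslant}
\def\geq{\geqslant}
\DeclareMathOperator{\spann}{span}

\title{A short proof of the Schenke--Shkarin theorem\\ on prescribed orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By a theorem of Schenke and Shkarin, three properties of a separable
infinite dimensional Fr\'echet space coincide: it has a continuous
norm; its automorphisms act transitively on its countable dense
linearly independent subsets; each of these subsets is the orbit of
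an operator.

We give a short proof, which needs neither Banach disks nor a separate
treatment of the space $\omega$. We also shorten the proof that
hypercyclic operators exist on all metrizable locally convex spaces of
countable dimension.
\end{abstract}

\section{Introduction}\label{s1}

The scalar field $\K$ is $\R$ or $\C$, and $\N=\{1,2,\dots\}$. Locally
convex spaces are Hausdorff, and countable sets are infinite. We write
$L(X)$ for the continuous linear operators on a locally convex space
$X$, $GL(X)$ for those with a continuous inverse, and $X'$ for the
dual of $X$. The space $\K^\N$ with the product topology is denoted by
$\omega$.

An {\it orbit} in $X$ is a set of the form
$$
O(T,x)=\{x,Tx,T^2x,\dots\},\qquad T\in L(X),\ x\in X,
$$
and an operator with a dense orbit is {\it hypercyclic}; the books
\cite{bm,gp} give an account of such operators. Let $\Sigma(X)$ be the
family of subsets of $X$ that are countable, dense and linearly
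independent.

\begin{definition}[\cite{ss}]
$X$ is a {\it G-space} if $\Sigma(X)\neq\varnothing$ and for any
$A,B\in\Sigma(X)$ some $J\in GL(X)$ maps $A$ onto $B$.
\end{definition}

Grivaux \cite{gri} proved that separable infinite dimensional Banach
spaces are G-spaces, and deduced that in these spaces all members of
$\Sigma(X)$ are orbits. Bonet, Frerick, Peris and Wengenroth
\cite{bfpw} showed that the last statement fails in $\omega$, while
Albanese \cite{alb} extended it to Fr\'echet spaces with a continuous
norm. The complete picture is due to Schenke and Shkarin
\cite[Theorem~1.3]{ss}, and our purpose is to give a simpler proof of
it.

\begin{theorem}\label{main}
For a separable infinite dimensional Fr\'echet space $X$, each of the
following conditions implies the other two:
\begin{itemize}\itemsep=-2pt
\item[\rm(\ref{main}.1)] there is a continuous norm on $X$;
\item[\rm(\ref{main}.2)] $X$ is a G-space;
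\item[\rm(\ref{main}.3)] all members of $\Sigma(X)$ are orbits.
\end{itemize}
\end{theorem}

We also recover its companion \cite[Theorem~1.4]{ss}. A refinement of
the latter can be found in \cite{sh}, and a recent application to
hypercyclic algebras in \cite{cr}.

\begin{theorem}\label{count}
There is a hypercyclic operator on each metrizable locally convex
space of countable dimension.
\end{theorem}

Both results rest on the next one, for which we borrow two terms from
\cite{ss}. A seminorm $p$ on $X$ is {\it non-trivial} if
$\ker p=p^{-1}(0)$ has infinite codimension. A set $A\subseteq X$ is
{\it $p$-independent} if the family $(a+\ker p)_{a\in A}$ is linearly
independent in $X/\ker p$. When $p$ is a norm, this is ordinary linear
independence.

\begin{theorem}\label{tool}
Let $p$ be a continuous seminorm on a Fr\'echet space $X$, and let
$A$ and $B$ be countable dense $p$-independent subsets of $X$. Then
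some $J\in GL(X)$ maps $A$ onto $B$ and is the identity on $\ker p$.
\end{theorem}

As in \cite{gri} and \cite{ss}, $J$ is built back and forth from
rank one corrections. In \cite{ss} this is done after constructing a
Banach disk whose span contains $A$ and $B$ as dense subsets for its
own norm. We work in $X$ itself: the $n$th correction only has to be
small for the $n$th seminorm, and this is a single open condition
which serves both directions.

Section~\ref{s2} proves Theorem~\ref{tool}, and Section~\ref{s3}
completes the proof of Theorem~\ref{main}. Sections~\ref{s4}
and~\ref{s5} deal with Theorem~\ref{count}. Section~\ref{s6} compares
the arguments with the earlier ones.

\section{Proof of Theorem~\ref{tool}}\label{s2}

Choose seminorms $p=p_1\leq p_2\leq\cdots$ defining the topology of
$X$.

\begin{lemma}\label{neu}
Suppose that linear functionals $f_n$ on $X$ and vectors $v_n\in X$
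satisfy
\begin{equation}\label{small}
|f_n|\leq p\quad\text{and}\quad p_n(v_n)\leq 3^{-n}
\end{equation}
for all $n\in\N$. Then $Rx=\sum_n f_n(x)v_n$ defines an operator
$R\in L(X)$ vanishing on $\ker p$, and $I+R\in GL(X)$.
\end{lemma}

\begin{proof}
Since $p_k(v_n)\leq3^{-n}$ for $n\geq k$, the sums
$s_k=\sum_n p_k(v_n)$ are finite and $s_1\leq\frac12$. So the series
for $Rx$ converges and $p_k(Rx)\leq s_kp(x)$. Iterating, we get
$p_k(R^{j+1}x)\leq 2^{-j}s_kp(x)$ for $j\geq0$. Hence
$\sum_{j\geq0}(-R)^jx$ converges and defines a continuous operator,
which is the inverse of $I+R$.
\end{proof}

To prove Theorem~\ref{tool}, fix enumerations of $A$ and $B$. We choose
inductively $a_n\in A$, $b_n\in B$ and $f_n,v_n$ obeying (\ref{small}),
so that the operators $J_nx=x+\sum_{j\leq n}f_j(x)v_j$ satisfy
\begin{equation}\label{match}
J_na_j=b_j\quad\text{for } j\leq n.
\end{equation}
Start with $J_0=I$, and suppose that the choices with indices less
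than $n$ have been made. By Lemma~\ref{neu}, with the remaining terms
taken to be zero, $J_{n-1}$ belongs to $GL(X)$ and is the identity on
$\ker p$. Put
$$
L=\spann\{a_j:j<n\}+\ker p,\qquad d(x)=\inf_{y\in L}p(x-y).
$$
Then $J_{n-1}(L)=\spann\{b_j:j<n\}+\ker p$. The function $d$ is a
seminorm with $d\leq p$, and $\ker d=L$ because finite dimensional
subspaces of the normed space $(X/\ker p,\,p)$ are closed. Therefore
$$
W=\bigl\{(a,b)\in X\times X:\ p_n(b-J_{n-1}a)<3^{-n}d(a)\bigr\}
$$
is open and contains $(x,J_{n-1}x)$ whenever $x\notin L$.

If $n$ is odd, let $a_n$ be the first element of
$A\setminus\{a_j:j<n\}$. By $p$-independence $a_n\notin L$, so the
density of $B$ gives $b_n\in B$ with $(a_n,b_n)\in W$. If $n$ is even,
let $b_n$ be the first element of $B\setminus\{b_j:j<n\}$. By
$p$-independence $J_{n-1}^{-1}b_n\notin L$, so the density of $A$
gives $a_n\in A$ with $(a_n,b_n)\in W$.

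In both cases $d(a_n)>0$ by the definition of $W$. Use the
Hahn--Banach theorem to find a linear functional $f_n$ with
$|f_n|\leq d$ and $f_n(a_n)=d(a_n)$, and set
$$
v_n=\frac{b_n-J_{n-1}a_n}{d(a_n)}.
$$
Then (\ref{small}) holds and $J_na_n=b_n$. The other equalities in
(\ref{match}) persist, since $f_n$ vanishes on $L$. This finishes the
induction.

By Lemma~\ref{neu}, the $J_n$ converge pointwise to some $J\in GL(X)$
which is the identity on $\ker p$, and $Ja_j=b_j$ for all $j$ by
(\ref{match}). The odd steps ensure that the $a_j$ exhaust $A$, and the
even steps that the $b_j$ exhaust $B$. Thus $J(A)=B$.\qed

\section{Proof of Theorem~\ref{main}}\label{s3}

In this section $X$ is a separable infinite dimensional Fr\'echet
space, and $U_1,U_2,\dots$ are non-empty open sets forming a base of
its topology.

\begin{lemma}\label{ind}
Let $p$ be a non-trivial continuous seminorm on $X$.
\begin{itemize}\itemsep=-2pt
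\item[\rm(a)] Every dense subset of $X$ contains a countable dense
$p$-independent set.
\item[\rm(b)] If $T\in L(X)$ leaves $\ker p$ invariant, then every
dense orbit of $T$ is $p$-independent.
\end{itemize}
\end{lemma}

\begin{proof}
The sum of $\ker p$ and a finite dimensional subspace is a proper
closed subspace, so it is nowhere dense. For (a), we can therefore
pick $x_n\in U_n$ in the given set and outside
$\spann\{x_j:j<n\}+\ker p$. For (b), if $T^nx$ belonged to
$\spann\{T^jx:0\leq j<n\}+\ker p$ for some $n\geq0$, this nowhere
dense subspace would be $T$-invariant and would contain $O(T,x)$.
\end{proof}

As in \cite{ss}, we use the standard existence theorem of Bonet and
Peris \cite{bp}. The case we need is also proved from scratch in
Lemma~\ref{hyp} below.

\begin{thmbp}
There is a hypercyclic operator on each separable infinite dimensional
Fr\'echet space.
\end{thmbp}

\subsection{Proof of the implications
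(\ref{main}.1)$\Longrightarrow$(\ref{main}.2) and
(\ref{main}.1)$\Longrightarrow$(\ref{main}.3)}

Let $p$ be a continuous norm on $X$. By Lemma~\ref{ind}(a) and
Theorem~\ref{tool}, $X$ is a G-space. Theorem~BP supplies a dense
orbit $O(T,x)$, which lies in $\Sigma(X)$ by Lemma~\ref{ind}(b). So
every $A\in\Sigma(X)$ has the form $J(O(T,x))=O(JTJ^{-1},Jx)$ with
$J\in GL(X)$.

\subsection{Proof of the implications
(\ref{main}.2)$\Longrightarrow$(\ref{main}.1) and
(\ref{main}.3)$\Longrightarrow$(\ref{main}.1)}\label{conv}

Suppose that $X$ has no continuous norm, and let
$0\neq p_1\leq p_2\leq\cdots$ be seminorms defining its topology. The
subspaces $\ker p_n$ decrease and have zero intersection. They are all
infinite dimensional, for otherwise they would stabilize at $\{0\}$
and some $p_n$ would be a norm. Also, $\ker p_1$ and all finite
dimensional subspaces are nowhere dense. Hence we can choose
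$b_1,c_1,b_2,c_2,\dots$ in turn, each outside the span of its
predecessors, with
$$
b_n\in U_n\setminus\ker p_1\quad\text{and}\quad c_n\in\ker p_n.
$$
Let $B=\{b_n:n\in\N\}$, $C=\{c_n:n\in\N\}$ and $A=B\cup C$. Then
$A,B\in\Sigma(X)$ and $A\cap\ker p_1=C$.

For any $T\in L(X)$, the seminorm $p_1\circ T$ is bounded by a
multiple of some $p_k$, and so
\begin{equation}\label{trap}
Tc_n\in\ker p_1\quad\text{for all } n\geq k.
\end{equation}
In particular $T(A)\neq B$, and (\ref{main}.2) fails.

Now suppose that $A=O(T,x)$. As $A$ is infinite, the points $T^jx$ are
pairwise distinct, so from some time on they avoid
$c_1,\dots,c_{k-1}$. As $C$ is infinite, the orbit visits $C$ after
that time, and by (\ref{trap}) it then stays in $C$ forever. This
leaves only finitely many points for $B$, a contradiction. Hence
(\ref{main}.3) fails too, and Theorem~\ref{main} is proved.\qed

\section{Countably dimensional spaces with a weak topology}\label{s4}

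Let $\phi$ be the space of finitely supported sequences, with the
topology inherited from $\omega$. The next lemma comes from Mackey's
construction of dual bases \cite{mac}, which we recall in the proof.

\begin{lemma}\label{weak}
A countably dimensional metrizable locally convex space $E$ without
non-trivial continuous seminorms is isomorphic to $\phi$.
\end{lemma}

\begin{proof}
Let $p_1\leq p_2\leq\cdots$ define the topology of $E$. The spaces
$E/\ker p_n$ are finite dimensional and $E'$ is the union of their
duals. Hence the topology of $E$ is generated by $E'$, and $E'$, which
separates the points of $E$, has countable dimension. Fix enumerated
Hamel bases of $E$ and $E'$.

Given $e_j\in E$ and $g_j\in E'$ for $j<n$ with
$g_i(e_j)=\delta_{ij}$, consider the projection
$\Pi x=x-\sum_{j<n}g_j(x)e_j$. If $n$ is odd, let $u$ be the first
basis vector outside $\spann\{e_j:j<n\}$; then $\Pi u\neq0$, and we
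choose $g\in E'$ with $g(\Pi u)=1$. If $n$ is even, let $g$ be the
first basis functional outside $\spann\{g_j:j<n\}$; then
$g\circ\Pi\neq0$, and we choose $u\in E$ with $g(\Pi u)=1$. Set
$e_n=\Pi u$ and $g_n=g\circ\Pi$. Biorthogonality is preserved, while
$u\in\spann\{e_j:j\leq n\}$ and $g\in\spann\{g_j:j\leq n\}$.

Thus the $e_n$ span $E$ and the $g_n$ span $E'$. Consequently
$x\mapsto(g_n(x))_{n\in\N}$ is an isomorphism of $E$ onto $\phi$.
\end{proof}

The lemma applies to every countably dimensional subspace of $\omega$.
Since isomorphisms extend to completions, any two dense subspaces of
this kind are related by an element of $GL(\omega)$, which is
\cite[Theorem~3.1]{ss}.

\section{Proof of Theorem~\ref{count}}\label{s5}

The operator in the next lemma is of the familiar type ``identity plus
backward shift'', going back to Salas \cite{sal}; see
\cite[Theorem~2.2]{bm} and \cite[Lemma~5.3]{ss}. Working with an
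exponential is also a known device, see \cite{dsw} and
\cite[Chapter~8]{gp}. We use interpolation in place of the usual
determinant.

\begin{lemma}\label{hyp}
If $p$ is a non-trivial continuous seminorm on a separable Fr\'echet
space $X$, then some hypercyclic $T\in L(X)$ is the identity on
$\ker p$.
\end{lemma}

\begin{proof}
By Lemma~\ref{ind}(a), there is a dense $p$-independent sequence
$(a_n)$; let $F$ be its span. As in Section~\ref{s2}, the Hahn--Banach
theorem gives functionals $f_n$ with $|f_n|\leq p$ that vanish at
$a_1,\dots,a_n$ but not at $a_{n+1}$. Let $v_n$ be a non-zero multiple
of $a_n$ satisfying (\ref{small}), and let $T=I+R\in GL(X)$ be given
by Lemma~\ref{neu}. It is the identity on $\ker p$.

We have $Ra_1=0$, and $Ra_{n+1}$ is a combination of $a_1,\dots,a_n$
in which $a_n$ has a non-zero coefficient. So $R(F)=F$, and each
vector of $F$ is annihilated by a power of $R$. In particular, formal
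power series in $R$ act on $F$. The map
$N=\log(I+R)=R(I-R/2+\cdots)$ on $F$ has the same two properties as
$R$, since the second factor is invertible and commutes with $R$.
Moreover $T^k=e^{kN}$ on $F$ for all $k\in\Z$.

Given $x\in F$, choose $m\in\N$ with $N^mx=0$ and $y\in F$ with
$N^my=x$. There are polynomials $P,Q$ of degree less than $m$ such
that
\begin{equation}\label{pade}
e^tP(t)=Q(t)+t^m+O(t^{2m}).
\end{equation}
Indeed, for $P(t)=\sum_{i<m}\gamma_it^i$ the coefficient of $t^j/j!$
in $e^tP(t)$ is $\sum_{i<m}\gamma_i\,j(j-1)\cdots(j-i+1)$. This is an
arbitrary polynomial in $j$ of degree less than $m$, so its values at
$j=m,\dots,2m-1$ can be prescribed. For integers $k\neq0$ put
$u_k(x)=k^{-m}P(kN)y$. Since $N^{2m}y=0$, (\ref{pade}) and the bounds
on the degrees give
$$
u_k(x)\to0\quad\text{and}\quad T^ku_k(x)=x+k^{-m}Q(kN)y\to x
\quad\text{as }|k|\to\infty.
$$
For $x,x'\in F$, the vectors $z_k=T^{-k}u_{-k}(x)+u_k(x')$ therefore
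satisfy $z_k\to x$ and $T^kz_k\to x'$ as $k\to+\infty$. Since $F$ is
dense, the open set $\bigcup_{k\geq0}T^{-k}(U)$ is dense for every
non-empty open $U$. Letting $U$ run through a countable base, we
obtain a dense orbit from Baire's theorem.
\end{proof}

To prove Theorem~\ref{count}, let $E$ be a metrizable locally convex
space of countable dimension. The reduction to the preceding results
follows \cite{ss}.

{\bf Case 1:} $E$ has a non-trivial continuous seminorm. Extend it by
continuity to a seminorm $p$ on the completion $X$ of $E$. By
Lemma~\ref{ind}(a), $E$ contains a dense $p$-independent set. Enlarge
it to a set $A\subseteq E$ representing a basis of $E/(E\cap\ker p)$.
Then $A$ is countable and $E=\spann A+(E\cap\ker p)$. Take $T$ from
Lemma~\ref{hyp} and a dense orbit $O(T,x)$. By Lemma~\ref{ind}(b) and
Theorem~\ref{tool}, some $J\in GL(X)$ maps $O(T,x)$ onto $A$ and is
the identity on $\ker p$. The operator $S=JTJ^{-1}$ is the identity on
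$\ker p$, and $O(S,Jx)=A$. Hence $S(E)\subseteq E$, and $S|_E$ is
hypercyclic.

{\bf Case 2:} $E$ has no such seminorm. Form $x\in\omega$ by
concatenating all finite strings over a countable dense subset of
$\K$. The orbit of $x$ under the backward shift is dense in $\omega$.
Its span is thus a countably dimensional subspace of $\omega$ carrying
a hypercyclic operator, and by Lemma~\ref{weak} this subspace is
isomorphic to $E$.\qed

\section{Remarks}\label{s6}

The only earlier proof of the whole of Theorem~\ref{main} known to us
is the one in \cite{ss}, and the comparison below refers to it. The
implication (\ref{main}.1)$\Longrightarrow$(\ref{main}.3) first
appeared in \cite{alb}, and we claim no priority over that paper for
individual estimates.

The diagonal condition (\ref{small}) removes the construction of a
Banach disk adapted to $A$ and $B$ \cite[Lemmas~4.1 and~4.2]{ss}, a
construction which is also used in \cite{sh}. The open set $W$ replaces
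the two-part perturbation lemma \cite[Lemma~2.2]{ss} and its
compactness argument. There is also no need to keep the chosen points
distinct, since only the equalities $Ja_j=b_j$ are used.

The shape $B\cup C$ of the counterexample in Section~\ref{conv}, and
the idea of trapping the orbit in $C$, come from \cite{ss}. There $B$
is required to be $p_1$-independent. This is impossible in $\omega$,
so that case is quoted from \cite{bfpw}. We only ask that $B$ avoid
$\ker p_1$, which covers all spaces at once. In addition, (\ref{trap})
is read off from the continuity of $T$ and replaces an argument with
absolutely convergent series.

Finally, Lemma~\ref{hyp} depends only on Lemmas~\ref{neu}
and~\ref{ind}(a), and a continuous norm on an infinite dimensional
space is non-trivial. It may therefore be used in place of Theorem~BP.
Theorems~\ref{main} and~\ref{count} then rely on no outside results
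beyond the theorems of Hahn--Banach and Baire.

\end{document}
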